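\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bzero}{\mathbf{0}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{\Large\bf Connected components of the crystal of\\
Lakshmibai-Seshadri paths for a Kac-Moody algebra\\ of indefinite type}
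\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be an integral weight for a symmetrizable Kac-Moody algebra $\Fg$, conjugate to neither a dominant nor an antidominant weight, and let $\BB(\lambda)$ be the crystal of Lakshmibai-Seshadri paths of shape $\lambda$. For affine $\Fg$, Naito and Sagaki parametrized the connected components of $\BB(\lambda)$ by explicit extremal paths. First, we extend the extremality and uniqueness assertions of their theorem to every $\Fg$. Second, we obtain the complete decomposition for every hyperbolic $\Fg$ of rank $2$: the components correspond to the finite sequences of lattice points satisfying explicit linear inequalities, and each contains exactly one Weyl group orbit of extremal paths. Third, for every indecomposable $\Fg$ of indefinite type, we prove that $\BB(\lambda)$ has infinitely many pairwise nonisomorphic components, apart from finitely many Weyl group orbits of $\lambda$ modulo invariant weights.
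\end{abstract}

\section{Introduction.}

Littelmann \cite{L1}, \cite{L2} attached to each integral weight $\lambda$ of a symmetrizable Kac-Moody algebra $\Fg$ the crystal $\BB(\lambda)$ of Lakshmibai-Seshadri paths (LS paths) of shape $\lambda$. It depends only on the orbit of $\lambda$ under the Weyl group $W$. If $\lambda$ lies in the Tits cone $T$ or in $-T$, then by Kashiwara \cite{Kas2} and Joseph \cite{J} it is the crystal base of an irreducible highest or lowest weight module, and so it is connected. For other $\lambda$ it can be disconnected. Our aim is to study its connected components when $\Fg$ is of indefinite type.

The affine case was settled by Naito and Sagaki \cite[Theorem~3.1.1]{NS}. There one may assume that $\lambda$ is level-zero dominant. They determined the LS paths of the form
\[
(\lambda-N_{1}\delta,\,\dots,\,\lambda-N_{s-1}\delta,\,\lambda\,;\,\tau_{0},\,\dots,\,\tau_{s}),
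\tag{$\dagger$}
\]
where $\delta$ is the null root, and proved three assertions: these paths are extremal; every component contains exactly one of them; and the extremal paths in a component form one $W$-orbit. As a consequence, all components are isomorphic up to a shift of weights. Semi-infinite versions of the affine theory were developed in \cite{INS} and \cite{AK}.

The earlier results known to us on the components in indefinite type all concern rank $2$. Assuming $a_{12},a_{21}\le -2$, Yu \cite{Y} showed that $\BB(\Lambda_{1}-\Lambda_{2})$ is connected. Under the same assumption Hiasa \cite{H1} found all $\lambda$ for which $\BB(\lambda)$ is connected, and showed that there are infinitely many components otherwise, without classifying them. The relation with extremal weight modules in rank $2$ is studied in \cite{SY} and \cite{H2}.

We now explain our results. The paths $(\dagger)$ have a description that makes sense for every $\Fg$: their coordinate functions $t\mapsto(\pi(t))(h_{j})$ are concave. We prove (Theorem~\ref{thm:concave}) that for all $\Fg$ and $\lambda$, concave LS paths are extremal, and that a component contains at most one of them up to the action of an explicit parabolic subgroup of $W$.

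In indefinite type a component need not contain a concave path (Example~\ref{eg}). For every hyperbolic $\Fg$ of rank $2$ and every $\lambda\notin T\cup-T$, we find all the components and prove the analogues of all three assertions above (Theorem~\ref{thm:rank2}). The components are parametrized by the sequences $(M_{1},\dots,M_{n})$ of integral weights satisfying the inequalities \eqref{eq:adm}. The key to the proof is an invariant of a path, its ``record'', which plays the role of the recording tableau in the Robinson-Schensted correspondence. The constant sequences $(M,\dots,M)$, for one particular $M$, are implicit in \cite[Section~4.3]{H1}.

Finally, let $\Fg$ be indecomposable and of indefinite type, of any rank. We give a condition $(\ast)$ on $\lambda$ under which $\BB(\lambda)$ has infinitely many pairwise nonisomorphic components, containing extremal paths whose weights have unbounded square length. We show that $(\ast)$ holds for all but finitely many $W$-orbits outside $T\cup-T$, counted modulo $W$-invariant weights (Theorem~\ref{thm:indef}). In rank $2$, condition $(\ast)$ is also necessary for $\BB(\lambda)$ to be disconnected. In indefinite type of rank at least $3$, we do not parametrize all the components, and we do not decide what happens for the finitely many exceptional orbits.

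Section~\ref{sec:pre} contains notation and some lemmas on deformations of paths, adapted from Littelmann's gluing and continuity arguments in \cite{L2}. Concave paths are treated in Section~\ref{sec:concave}, rank $2$ in Section~\ref{sec:rank2}, and general indefinite type in Section~\ref{sec:indef}.

\section{Preliminaries.}\label{sec:pre}

\subsection{Kac-Moody algebras.}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with $I$ finite. Let $\Fg$ be the associated Kac-Moody algebra over $\BQ$, with simple roots $\alpha_{j}$, simple coroots $h_{j}$, and Weyl group $W=\langle r_{j}\mid j\in I\rangle$. We fix an integral weight lattice $P$ containing the $\alpha_{j}$ and the fundamental weights $\Lambda_{j}$, and set
\[
V=\BQ\otimes_{\BZ}P,\quad V_{\BR}=\BR\otimes_{\BZ}P,\quad
Q=\sum_{j}\BZ\alpha_{j},\quad Q_{+}=\sum_{j}\BZ_{\ge0}\alpha_{j}.
\]
Let $(\cdot\,,\cdot)$ be a $W$-invariant symmetric $\BQ$-bilinear form on $V$ with $(\alpha_{j},\mu)=d_{j}\mu(h_{j})$, $d_{j}>0$. We call $(\mu,\mu)$ the square length of $\mu$.

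An element $\mu\in V$ is dominant (resp., antidominant) if $\mu(h_{j})\ge0$ (resp., $\le0$) for all $j$. The Tits cone $T\subset V$ is the set of $W$-conjugates of dominant elements. For $\mu\in V_{\BR}$ we set
\[
U_{j}\mu=\begin{cases}r_{j}\mu&\text{if }\mu(h_{j})<0,\\ \mu&\text{otherwise},\end{cases}
\qquad
D_{j}\mu=\begin{cases}r_{j}\mu&\text{if }\mu(h_{j})>0,\\ \mu&\text{otherwise}.\end{cases}
\]

\subsection{Paths and root operators.}

A path is a piecewise linear, continuous map $\pi$ from an interval $[a,b]\subset\BQ$ to $V$ with $\pi(a)=0$. The interval is $[0,1]$ unless stated otherwise. The weight of $\pi$ is $\pi(b)$, and its directions are the one-sided derivatives $\dot\pi(t\pm)$. We write $\pi_{\nu}$ for the straight line of weight $\nu$, and $\pi_{1}\ast\pi_{2}$ for the concatenation of a path $\pi_{1}$ on $[0,\sigma]$ and a path $\pi_{2}$ on $[\sigma,1]$.

Put $H_{j}(t)=(\pi(t))(h_{j})$ and $m=m_{j}(\pi)=\min H_{j}$. The root operators of \cite[Section~1]{L2} are given by
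\begin{equation}\label{eq:ops}
\begin{aligned}
(f_{j}\pi)(t)&=\pi(t)-\min\bigl\{1,\ \min_{t'\ge t}H_{j}(t')-m\bigr\}\alpha_{j}
&&\text{if }H_{j}(b)-m\ge1,\\
(e_{j}\pi)(t)&=\pi(t)+\max\bigl\{0,\ m+1-\min_{t'\le t}H_{j}(t')\bigr\}\alpha_{j}
&&\text{if }m\le-1,
\end{aligned}
\end{equation}
and the result is $\bzero$ otherwise. They commute with reparametrization and, where nonzero, are Lipschitz for the supremum norm. They are interchanged by the duality $\pi^{\vee}(t)=\pi(a+b-t)-\pi(b)$. We write $f_{j}^{\max}\pi$ and $e_{j}^{\max}\pi$ for the last nonzero iterates.

For $\pi$ of weight $\mu\in P$, let $S_{j}\pi$ be $f_{j}^{\mu(h_{j})}\pi$ or $e_{j}^{-\mu(h_{j})}\pi$, according to the sign of $\mu(h_{j})$. This defines an action $w\mapsto S_{w}$ of $W$ \cite[Theorem~8.1]{L2}. We call $\pi$ extremal if $e_{j}S_{w}\pi=\bzero$ or $f_{j}S_{w}\pi=\bzero$ for all $w\in W$ and $j\in I$. Straight lines of integral weight are extremal, since $S_{w}\pi_{\nu}=\pi_{w\nu}$.

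\subsection{Lakshmibai-Seshadri paths.}

For $\mu,\nu\in V$ we write $\mu\ge\nu$ if there is a sequence $\mu=\mu_{0},\dots,\mu_{k}=\nu$ with $\mu_{i}=r_{\beta_{i}}\mu_{i-1}$ and $\mu_{i-1}(\beta_{i}^{\vee})<0$ for positive real roots $\beta_{i}$. The largest possible $k$ is denoted by $\dist(\mu,\nu)$. If it equals $1$, we call $(\mu,\nu)$ a cover with root $\beta_{1}$. These notions are unchanged by positive scaling. Hence the following facts, known for integral weights, hold in $V$; see \cite[Remark~2.4.3\,(2)]{NS} for (1) and \cite[Lemma~4.1]{L2} for (2) and (3).

\begin{lem}\label{lem:cover}
{\rm(1)} If $\nu(h_{j})<0$, then $(\nu,r_{j}\nu)$ is a cover.

\noindent{\rm(2)} A cover $(\mu,\nu)$ with $\sgn\mu(h_{j})<\sgn\nu(h_{j})$ has root $\alpha_{j}$.

\noindent{\rm(3)} If $(\mu,\nu)$ is a cover with root $\beta$ and $\mu(h_{j})\nu(h_{j})>0$, then $(r_{j}\mu,r_{j}\nu)$ is a cover with root $r_{j}\beta$.
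\end{lem}

An LS path of shape $\lambda\in P$ is a path $\pi$ with directions in $W\lambda$ such that, for each $0<t<1$, one can pass from $\dot\pi(t-)$ to $\dot\pi(t+)$ by a possibly empty sequence of covers $(\mu,r_{\beta}\mu)$ with $t\mu(\beta^{\vee})\in\BZ$. These paths have weights in $P$ and form a crystal $\BB(\lambda)$ \cite[Section~4]{L2}.

The next result of Kashiwara is used only in Section~\ref{sec:indef}.

\begin{thm}[Kashiwara]\label{thm:kas}
Let $\Lambda',\Lambda''\in P$ be dominant. On each connected component of $\BB(\Lambda')\ast\BB(-\Lambda'')$, the square length of the weight is bounded above.
\end{thm}

Indeed, by \cite{Kas2}, \cite{J} and \cite[Section~2]{L2}, this crystal is the tensor product of the crystal bases of highest weight $\Lambda'$ and of lowest weight $-\Lambda''$. That tensor product is a union of connected components of the crystal base of the modified quantized enveloping algebra \cite[Sections~2 and~3]{Kas1}. On each component of the latter, the square length of the weight is bounded above \cite[Section~9.3]{Kas1}.

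\subsection{Linked paths.}

The following notion is a variant of the gluing of LS paths in \cite[Section~5]{L2}.

\begin{dfn}
Let $p\in V$. A {\it $p$-fold} is a cover whose root $\beta$ satisfies $p(\beta^{\vee})\in\BZ$. A {\it bend} is a pair $(\mu,\nu)$ such that $\sgn\mu(\beta^{\vee})\ge\sgn\nu(\beta^{\vee})$ for every positive real root $\beta$. A {\it $p$-link} from $\mu$ to $\nu$ is a sequence $\mu=\mu_{0},\dots,\mu_{k}=\nu$, $k\ge0$, in which each step $(\mu_{i-1},\mu_{i})$ is a $p$-fold or a bend, and is labeled as one of the two. Its {\it monodromy} is the product, in order, of the reflections $r_{\beta}$ of its folds.
\end{dfn}

Only the class of $p$ modulo $P$ matters. Note that $(\mu,\nu)$ is a bend whenever $\mu-\nu$ is dominant.

\begin{lem}\label{lem:link}
Fix $j\in I$ and a $p$-link from $\mu$ to $\nu$ with monodromy $g$.

\noindent{\rm(1)} If $\sgn\mu_{i}(h_{j})$ increases at some step, then $p(h_{j})\in\BZ$.

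\noindent{\rm(2)} If $\mu_{i}(h_{j})>0$ for all $i$, then $r_{j}$ maps the link to an $r_{j}p$-link, with monodromy $r_{j}gr_{j}$.

\noindent{\rm(3)} If $p(h_{j})\in\BZ$, then there is a $p$-link from $D_{j}\mu$ to $D_{j}\nu$ whose bends are those of the given link, some of them transformed by $r_{j}$. Its monodromy is $dgd'$, where $d=r_{j}$ if $\mu(h_{j})>0$ and $d=1$ otherwise, and $d'$ is defined likewise from $\nu$.
\end{lem}

\begin{proof}
The sign cannot increase at a bend. If it increases at a fold, the root is $\alpha_{j}$ by Lemma~\ref{lem:cover}\,(2). This gives (1). Part (2) follows from Lemma~\ref{lem:cover}\,(3) and the fact that $r_{j}$ permutes the positive roots other than $\alpha_{j}$.

For (3) it suffices to treat a single step $(\mu,\nu)$. If neither $\mu(h_{j})$ nor $\nu(h_{j})$ is positive, keep the step. If both are, apply (2), noting that $r_{j}p\in p+P$. If only $\mu(h_{j})$ is positive, insert the fold $(r_{j}\mu,\mu)$ before the step. If only $\nu(h_{j})$ is positive, the step is a fold with root $\alpha_{j}$, and we delete it. In each case the monodromy is as stated.
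\end{proof}

Taking $p=0$ and links without bends, we obtain
\begin{equation}\label{eq:mono}
\mu\ge\nu\quad\Longrightarrow\quad D_{j}\mu\ge D_{j}\nu\ge r_{j}\nu .
\end{equation}

A {\it linked path} is a path $\pi$ on $[0,1]$ together with, for each $0<t<1$, a $\pi(t)$-link from $\dot\pi(t-)$ to $\dot\pi(t+)$, all but finitely many of these links having no steps. The weight $\pi(1)$ need not be integral.

\begin{rem}\label{rem:LS}
A path with directions in $W\lambda$ is an LS path if and only if it can be linked without bends. Indeed, under either hypothesis, induction along the path shows that $\pi(t)-t\mu\in Q$ for each term $\mu$ of the sequence of covers at $t$. So the two integrality conditions agree.
\end{rem}

\begin{lem}\label{lem:stable}
Let $\pi=\pi_{1}\ast\pi_{2}$ be a linked path, with $\pi_{1}$ defined on $[0,\sigma]$; either factor may be absent. Set $m=m_{j}(\pi_{1})$, and let $t_{0}$ be the last time in $[0,\sigma]$ at which $H_{j}=m$.

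\noindent{\rm(1)} If $t_{0}<\sigma$, then $m\in\BZ$.

\noindent{\rm(2)} Assume $f_{j}\pi_{1}\ne\bzero$, and let $t_{1}$ be the first time after $t_{0}$ at which $H_{j}=m+1$. Then all terms of the links in $(t_{0},t_{1})$ are positive on $h_{j}$, and $(f_{j}\pi_{1})\ast\pi_{2}$ arises by applying $r_{j}$ to the directions on $(t_{0},t_{1})$.

\noindent{\rm(3)} The path $(f_{j}\pi_{1})\ast\pi_{2}$ in {\rm(2)} can be linked so that the following holds at each $t$. The bends are the old ones, some of them transformed by $r_{j}$. The monodromy $g$ becomes $dgd'$, where $d,d'\in\{1,r_{j}\}$ are the elements applied to the directions just before and just after $t$.

\noindent{\rm(4)} If $\pi(1)\in P$ and $e_{j}\pi_{2}\ne\bzero$, then the assertion of {\rm(3)} holds for $\pi_{1}\ast(e_{j}\pi_{2})$.
\end{lem}

\begin{proof}
(1) Either $t_{0}=0$, or the slope of $H_{j}$ passes at $t_{0}$ from a nonpositive to a positive value. In the second case Lemma~\ref{lem:link}\,(1) applies.

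(2) On $(t_{0},t_{1})$ we have $m<H_{j}<m+1$, so the sign on $h_{j}$ never increases along the links there. It is positive just before $t_{1}$, hence throughout. Moreover $H_{j}\ge m+1$ on $[t_{1},\sigma]$. Otherwise the minimum of $H_{j}$ on this interval would lie in $(m,m+1)$, while the argument for (1) would show it to be an integer. The assertion now follows from \eqref{eq:ops}.

(3) For $t_{0}<t<t_{1}$ use Lemma~\ref{lem:link}\,(2). At $t_{0}$, if $t_{0}>0$, use Lemma~\ref{lem:link}\,(3). At $t_{1}$, if $t_{1}<1$, put the fold $(r_{j}\dot\pi(t_{1}-),\dot\pi(t_{1}-))$ in front of the old link. At all other times $\pi(t)$ changes by $0$ or $-\alpha_{j}$, and we keep the link.

(4) Since $\pi(1)\in P$, reversing and negating all the links makes $\pi^{\vee}$ a linked path. Apply (3) to it, and dualize again.
\end{proof}

\subsection{Deformations of linked paths.}

We call two paths of the same integral weight {\it equivalent} if they are sent to $\bzero$ by the same monomials in the root operators. The connected components of equivalent paths have the same set of weights, and a path equivalent to an extremal path is extremal. The next two proofs use the continuity argument of \cite[Sections~3 and~6]{L2}.

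\begin{lem}\label{lem:deform}
Let $\pi^{s}$, $s\in[0,1]$, be linked paths of the same integral weight, with $s\mapsto\pi^{s}$ Lipschitz. Then $\pi^{0}$ and $\pi^{1}$ are equivalent.
\end{lem}

\begin{proof}
The function $s\mapsto m_{j}(\pi^{s})$ is Lipschitz, and is integer-valued by Lemma~\ref{lem:stable}\,(1). So it is constant. Hence a root operator sends all or none of the $\pi^{s}$ to $\bzero$. In the second case the images again satisfy the hypotheses, by Lemma~\ref{lem:stable}. Induction on the length of the monomial finishes the proof.
\end{proof}

\begin{lem}\label{lem:raise}
Let $\nu,\xi\in V$ with $\xi$ dominant. If $Y$ is a monomial in the $f_{j}$ and $Y\pi_{\nu}\ne\bzero$, then $Y\pi_{\nu+\xi}\ne\bzero$. If $Z$ is a monomial in the $e_{j}$ and $Z\pi_{\nu}\ne\bzero$, then $Z\pi_{\nu-\xi}\ne\bzero$.
\end{lem}

\begin{proof}
By duality we need only treat $Y$. Write $Y=f_{j}Y'$. By induction, $\pi^{s}=Y'\pi_{\nu+s\xi}$, $s\in[0,1]$, is a Lipschitz family of paths, and they are linked by Lemma~\ref{lem:stable}\,(3). Set $m(s)=m_{j}(\pi^{s})$ and $\varphi(s)=(\pi^{s}(1))(h_{j})-m(s)$, so that $\varphi(0)\ge1$.

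Choose a rational $\epsilon>0$ such that $m$ and $\varphi$ vary by less than $1$ on intervals of length $\epsilon$. If $\varphi(s)\ge1$ and $s\le s'\le s+\epsilon$, then $\varphi(s')>0$. By Lemma~\ref{lem:stable}\,(1), $m(s)$ and $m(s')$ are integers, and so they are equal. Thus $\varphi(s')=\varphi(s)+(s'-s)\xi(h_{j})\ge1$. After finitely many steps we get $\varphi(1)\ge1$, that is, $f_{j}\pi^{1}\ne\bzero$.
\end{proof}

\section{Connected components containing a concave path.}\label{sec:concave}

\subsection{Main result.}

In this section $\Fg$ and $\lambda\in P$ are arbitrary. The jump of a path $\pi$ at $0<t<1$ is $\gamma_{\pi}(t)=\dot\pi(t+)-\dot\pi(t-)$. It lies in $Q_{+}$ if $\pi$ is an LS path. We call $\pi$ {\it concave} if every $H_{j}$ is concave, that is, if all its jumps are antidominant. Let $W(\pi)$ be the subgroup of $W$ generated by the $r_{j}$ for which $H_{j}$ is linear.

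\begin{thm}\label{thm:concave}
Let $\pi\in\BB(\lambda)$ be concave.

\noindent{\rm(1)} The path $\pi$ is equivalent to the straight line of weight $\pi(1)$. In particular, it is extremal.

\noindent{\rm(2)} If $\eta$ lies in the connected component of $\pi$, then $\gamma_{\eta}(t)\in\gamma_{\pi}(t)+Q_{+}$ for all $t$.

\noindent{\rm(3)} The concave paths in the connected component of $\pi$ are exactly the paths $t\mapsto w(\pi(t))$ with $w\in W(\pi)$.
\end{thm}

\begin{rem}
If $\Fg$ is affine, an antidominant element of $Q_{+}$ is a multiple of $\delta$. So $W(\pi)=W$, and the concave LS paths with last direction $\lambda$ are the paths $(\dagger)$. Thus Theorem~\ref{thm:concave} contains the extremality and uniqueness assertions of \cite[Theorem~3.1.1]{NS}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:concave}.}

The paths $(1-s)\pi+s\pi_{\pi(1)}$ are concave, and so can be linked by bends. Hence (1) follows from Lemma~\ref{lem:deform}.

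Link $\pi$ by one bend at each time with nonzero jump, and by no other steps. Let $\eta$ be obtained from $\pi$ by a monomial in the root operators, and link it by repeated use of Lemma~\ref{lem:stable}. Let $g(t)\in W$ be the product of the reflections that have been applied to the direction at $t$. Then $g$ is piecewise constant, $\dot\eta=g\dot\pi$, and the link of $\eta$ at $t$ has monodromy $g(t-)g(t+)^{-1}$.

If $\gamma_{\pi}(t)=0$, this link consists of folds. Otherwise it consists of folds and one bend, which is $W$-conjugate to the original bend. A fold contributes a nonzero element of $Q_{+}$ to $\gamma_{\eta}(t)$. The bend contributes an element of $W\gamma_{\pi}(t)$, and this orbit lies in $\gamma_{\pi}(t)+Q_{+}$ because $\gamma_{\pi}(t)$ is antidominant. This proves (2), and shows that $\gamma_{\eta}(t)=\gamma_{\pi}(t)$ only if the link at $t$ has no folds.

Suppose that $\eta$ is also concave. Applying (2) in both directions gives $\gamma_{\eta}=\gamma_{\pi}$. So no link of $\eta$ has a fold, all monodromies are trivial, and $g$ is a constant $w$. Thus $\eta=w\pi$, and $w$ fixes the antidominant weight $\sum_{t}\gamma_{\pi}(t)$. The stabilizer of this weight is $W(\pi)$ by \cite[Proposition~3.12\,(a)]{Kac}. Conversely, if $H_{j}$ is linear, then $S_{j}\pi=r_{j}\pi$, and this path has the same jumps as $\pi$. This proves (3). \qed

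\section{Connected components of $\BB(\lambda)$ in rank $2$.}\label{sec:rank2}

\subsection{Main result.}

In this section $I=\{1,2\}$, $a_{12}a_{21}>4$, and $\lambda\in P=\BZ\Lambda_{1}\oplus\BZ\Lambda_{2}$ lies outside $T\cup-T$. Paths are extended to real values of $t$.

Every element of $W\lambda$ is positive on one simple coroot and negative on the other. Define $j(i)\in I$ for $i\in\BZ$ by $\lambda(h_{j(0)})>0$ and $j(i+1)\ne j(i)$. Define $w_{i}\in W$ by $w_{0}=1$ and $w_{i}=r_{j(i)}w_{i-1}$, and set
\[
c=w_{2},\qquad \nu_{i}=w_{i}\lambda,\qquad b_{i}(z)=(w_{i}z)(h_{j(i)}),\qquad p_{i}=b_{i}(\lambda).
\]
Then $W=\{w_{i}\mid i\in\BZ\}$, $w_{i+2}=w_{i}c$, and
\begin{equation}\label{eq:wi}
w_{i}z=b_{i}(z)\Lambda_{j(i)}-b_{i+1}(z)\Lambda_{j(i+1)}=w_{i-1}z+b_{i}(z)\alpha_{j(i)}
\qquad(z\in V_{\BR}).
\end{equation}
It follows that all $p_{i}$ are positive, and that the covers in $W\lambda$ are the pairs $(\nu_{i-1},\nu_{i})$ (cf.\ \cite{Y}, \cite{H1}). Thus $\pi\in\BB(\lambda)$ is given by integers $k\le l$ and numbers
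\[
0<\sigma_{k+1}\le\dots\le\sigma_{l}<1\quad\text{with}\quad p_{i}\sigma_{i}\in\BZ .
\]
We put $\sigma_{i}=0$ for $i\le k$ and $\sigma_{i}=1$ for $i>l$, so that $\pi$ has direction $\nu_{i}$ on $(\sigma_{i},\sigma_{i+1})$. We call $l-k$ the {\it length} of $\pi$.

The eigenvalues of $c$ are irrational numbers $\rho^{\pm1}$, where $\rho>1$ and $\rho+\rho^{-1}=a_{12}a_{21}-2$. Hence its eigenlines contain no nonzero point of $P$. There are unique linear coordinates $(x,y)$ on $V_{\BR}$ such that
\[
c(x,y)=(\rho^{-1}x,\ \rho y),\qquad \lambda=(1,1),
\]
and {\it each of $x$ and $y$ is injective on $P$}.

Write $b_{i}=A_{i}x+B_{i}y$. Both coefficients are nonzero, since $\ker b_{i}$ is a rational line. They are positive, since $A_{i}\rho^{-n}+B_{i}\rho^{n}=p_{i+2n}>0$ for all $n\in\BZ$. With $\theta_{i}=B_{i}/A_{i}>0$ we obtain
\begin{equation}\label{eq:theta}
\frac{b_{i}}{p_{i}}=\frac{x+\theta_{i}y}{1+\theta_{i}},\qquad \theta_{i+2}=\rho^{2}\theta_{i}.
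\end{equation}
By \eqref{eq:wi}, $b_{i}$ is a positive multiple of $b_{i-1}+b_{i+1}$. So $\theta_{i}$ is strictly increasing in $i$, with limits $0$ and $\infty$.

\begin{dfn}
A sequence $\bM=(M_{1},\dots,M_{n})$, $n\ge0$, of elements $M_{u}=(x_{u},y_{u})$ of $P$ is {\it admissible} if
\begin{equation}\label{eq:adm}
0<y_{1}\le\dots\le y_{n}<1,\qquad X_{u-1}<x_{u}\le y_{u}\quad(1\le u\le n),
\end{equation}
where $X_{0}=0$ and $X_{u}=x_{u}-\rho(x_{u}-X_{u-1})$. For $k\in\BZ$ we denote by $\pi(\bM,k)$ the data consisting of $k$, $l=k+2n$, and
\[
\sigma_{i}=b_{i}(M_{u})/p_{i}\qquad\text{for }i\in\{k+2u-1,\ k+2u\},\ 1\le u\le n .
\]
\end{dfn}

\begin{thm}\label{thm:rank2}
{\rm(1)} Let $\bM$ be admissible, and set $M_{0}=0$, $M_{n+1}=\lambda$. For all sufficiently large $k$, $\pi(\bM,k)$ is an extremal LS path of shape $\lambda$ and of weight
\[
w_{k}\sum_{u=0}^{n}c^{u}(M_{u+1}-M_{u}).
\]

\noindent{\rm(2)} For each connected component of $\BB(\lambda)$ there is exactly one admissible $\bM$ such that the component contains $\pi(\bM,k)$ for all sufficiently large $k$. This gives a bijection between connected components and admissible sequences.

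\noindent{\rm(3)} The extremal paths in the component corresponding to $\bM$ form a single $W$-orbit, namely that of $\pi(\bM,k)$ for large $k$.
\end{thm}

The empty sequence corresponds to the component of $\pi_{\lambda}$. A nonempty admissible sequence exists if and only if some $M\in P$ satisfies $0<x(M)\le y(M)<1$. In that case all constant sequences $(M,\dots,M)$ are admissible. Since $M$ may be exchanged with $\lambda-M$, we obtain the following form of Hiasa's criterion \cite{H1}, which also covers $a_{12}=-1$ or $a_{21}=-1$.

\begin{cor}\label{cor:rank2}
If $\lambda$ is a sum of two elements of $P$ in the open quadrant $x,y>0$, then $\BB(\lambda)$ has infinitely many connected components. Otherwise it is connected.
\end{cor}

\begin{eg}\label{eg}
Let $a_{12}=a_{21}=-3$ and $\lambda=2\Lambda_{1}-3\Lambda_{2}$, so that $p_{0}=2$ and $p_{1}=3$. The only admissible sequence with $n=1$ is $(\Lambda_{1}-2\Lambda_{2})$. Since $p_{i}$ and $p_{i+1}$ are coprime, every nonzero jump of an LS path is a positive multiple of a simple root. So the only concave LS paths are the straight lines, and the component of this sequence contains no concave path.
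\end{eg}

\subsection{The record of an LS path.}

A {\it wall of index $i$} is a line in $V_{\BR}$ on which $b_{i}$ is a constant integer. Its {\it color} is $j(i)$. By \eqref{eq:wi}, two walls of consecutive indices meet in a point of $P$. We regard $y$ as time. Then a wall of index $i$ is a point whose abscissa $x$ moves to the left with speed $\theta_{i}$.

For $M\in P$ put $R_{M}(z)=M+c^{-1}(z-M)$. This map preserves $P$ and takes walls of index $i$ to walls of index $i+2$. On the horizontal line through $M$ it is the dilation with center $M$ and ratio $\rho$.

The {\it sweep} of $\pi\in\BB(\lambda)$ is the following process, run for $0<y<1$. Its state consists of a finite list of live walls and a marker with abscissa $X$. At the start there are no live walls and $X=0$. At each time $y$ these rules are applied in order.

\begin{itemize}
\item[(S1)] For each $i$ with $\sigma_{i}=y$, the wall of index $i$ through $(y,y)$ becomes live (it is ``born'').
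\item[(S2)] Every live wall with abscissa $X$ is discarded.
\item[(S3)] As long as two live walls of consecutive indices have the same abscissa $x$, we record the point $M=(x,y)\in P$, delete these two walls, and apply $R_{M}$ to the marker $(X,y)$ and to all live walls of smaller index.
\end{itemize}

Define $i(y)$ by $\sigma_{i(y)}\le y<\sigma_{i(y)+1}$. The rules preserve the following property: the live walls have consecutive indices, ending with $i(y)$, and their abscissas lie in $(X,y]$ and increase with the index. The marker moves only under (S3), and only to the left.

Since $y$ is injective on $P$, at most one point $M$ occurs in (S3) at a given time. If $e$ live walls pass through $M$, then $M$ is recorded $\lfloor e/2\rfloor$ times. If $e$ is odd, one wall through $M$ remains, and it has the largest of the $e$ indices. Hence the outcome does not depend on the choice of pairs in (S3).

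The sequence of recorded points is the {\it record} $\Rec(\pi)$. After $u$ points have been recorded, the marker is at $X_{u}$. So $\Rec(\pi)$ is admissible. If it has $n$ terms, then $\pi$ has length at least $2n$.

\begin{lem}\label{lem:normal}
Let $\bM$ be admissible. For all large $k$, $\pi(\bM,k)$ is an LS path with record $\bM$.
\end{lem}

\begin{proof}
Consider a maximal block of $e$ equal terms $M$ of $\bM$. By \eqref{eq:theta} and $x(M)\le y(M)$, the corresponding $2e$ numbers $\sigma_{i}$ are weakly increasing, are at most $y(M)$, and tend to $y(M)$ as $k\to\infty$. Different blocks have different values of $y$. So for large $k$ we get an LS path, and the walls of each block are born after the time of the preceding block. These walls all pass through $M$. They meet neither each other nor the marker before the time $y(M)$, by \eqref{eq:adm}. Hence $M$ is recorded $e$ times.
\end{proof}

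\subsection{Invariance of the record.}

The goal of this subsection is the following.

\begin{prop}\label{prop:inv}
The record is constant on each connected component of $\BB(\lambda)$.
\end{prop}

Fix $\pi$ and $j\in I$. At time $y$ the live walls cut $[X,y]$ into intervals. The intervals to the left and to the right of a wall of index $i$ are given the indices $i-1$ and $i$. If there is no live wall, $[X,y]$ has index $i(y)$. An interval of index $i$ has color $j(i)$.

Define $F_{j}(x,y)$ for $X\le x\le y$, continuous in $x$, by requiring that $F_{j}(y,y)=H_{j}(y)$, and that on an interval of index $i$ it have the same $x$-derivative as the linear form $z\mapsto(w_{i}z)(h_{j})$.

Between events, $F_{j}$ is affine on the region swept out by an interval of index $i$, and this form is its linear part. For the rightmost interval this holds because $\pi$ has direction $w_{i}\lambda$ and $\lambda=(1,1)$. It then passes from right to left, because $w_{i}-w_{i-1}$ is constant on a wall of index $i$.

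By \eqref{eq:wi}, $F_{j}$ is therefore strictly increasing in both $x$ and $y$ on intervals of color $j$, and strictly decreasing in both on the other intervals. It is constant along walls of color $j$. Rule (S3) does not change the values of $F_{j}$ at the transported walls and marker: it multiplies the lengths of the transported intervals by $\rho$, and the $x$-derivatives on them by $\rho^{-1}$. Consequently, a wall of color $j$ born at time $\sigma_{i}$ carries the value $F_{j}=H_{j}(\sigma_{i})$ as long as it is live. We call this value its {\it height}.

\begin{lem}\label{lem:height}
{\rm(1)} We have $F_{j}\ge m_{j}(\pi)$ everywhere.

\noindent{\rm(2)} Suppose that, when {\rm(S3)} is about to be applied at $M$, one of the live walls through $M$ has color $j$ and height $m_{j}(\pi)$. Then the first and the last of the live walls through $M$ both have color $j$ and height $m_{j}(\pi)$. In particular, the number of these walls is odd.
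\end{lem}

\begin{proof}
(1) For fixed $y$, the minimum of $F_{j}$ is attained at $x=y$, or at a wall of color $j$, or at the marker when the leftmost interval has color $j$. In the first two cases it is a value of $H_{j}$. Consider the third. The color of the leftmost interval changes only under (S2). So the value at the marker has been increasing since walls were last discarded, or since time $0$ if none has been. At time $0$ it was $H_{j}(0)$. When walls were last discarded, it was the height of the discarded wall of largest index, which has color $j$. In both cases it was at least $m_{j}(\pi)$.

(2) By (1), $F_{j}$ takes its minimum at $M$. So the interval of positive length immediately to the left of $M$ does not have color $j$, and the first wall has color $j$. If $x(M)<y(M)$, the interval of positive length immediately to the right of $M$ has color $j$, and so does the last wall. If $x(M)=y(M)=y$, then the last wall has index $i(y)$, and $H_{j}(y)=m_{j}(\pi)$. As $y<1$, this forces $\nu_{i(y)}(h_{j})>0$, that is, $j(i(y))=j$.
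\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $\pi'=f_{j}\pi\ne\bzero$, and take $t_{0},t_{1}$ as in Lemma~\ref{lem:stable}. The signs of the $\nu_{i}(h_{j})$ alternate. So by Lemma~\ref{lem:stable}\,(2), $\pi$ has a single direction $\nu_{i}$ on $(t_{0},t_{1})$, with $j(i)=j$ and $\sigma_{i}=t_{0}<t_{1}\le\sigma_{i+1}$. The path $\pi'$ arises by changing $\sigma_{i}$ from $t_{0}$ to $t_{1}$.

In either sweep, let $L$ denote the wall born with index $i$. It is absent if its birth time is $0$ or $1$. All other births are the same in the two sweeps.

In the sweep of $\pi$, the wall $L$ has height $m_{j}(\pi)$. Every later wall of color $j$ has greater height, because $t_{0}$ is the last time at which the minimum is attained. By Lemma~\ref{lem:height}\,(2), whenever $L$ passes through a point $M$ in (S3), it is the last of an odd number of walls through $M$. We may then delete the others in pairs and keep $L$.

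In the sweep of $\pi'$, the wall $L$ has height $m_{j}(\pi')=m_{j}(\pi)-1$, and this minimum is first attained at $t_{1}$. So every earlier wall of color $j$ has greater height. Whenever $L$ passes through a point $M$ in (S3), it is the first of an odd number of walls through $M$. Again we delete the others in pairs and keep $L$.

Thus in both sweeps $L$ is never deleted under (S3), and it never separates two other walls that meet to the right of the marker. Therefore the other walls and the marker evolve by (S1)--(S3), with ``of consecutive indices'' read as ``adjacent among the live walls other than $L$''. This description does not involve the position of $L$, and is the same for $\pi$ and $\pi'$. Hence $\Rec(\pi)=\Rec(\pi')$.
\end{proof}

\subsection{Extremal paths.}

\begin{lem}\label{lem:ext}
{\rm(1)} A path of minimal length in its connected component is extremal.

\noindent{\rm(2)} An extremal path has even length, say $2n$. Its $W$-orbit consists of paths $\pi_{k}$, $k\in\BZ$, where $\pi_{k}$ has first direction $\nu_{k}$ and length $2n$. Moreover, $\pi_{k-1}=f_{j(k)}^{\max}\pi_{k}$ and $e_{j(k)}\pi_{k}=\bzero$.
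\end{lem}

\begin{proof}
Let $\pi$ have first and last directions $\nu_{k}$ and $\nu_{l}$, and put $j=j(l)$. The last direction of $f_{j}^{\max}\pi$ is negative on $h_{j}$, so it is $\nu_{l-1}$. Its first direction is $\nu_{k}$ or $r_{j}\nu_{k}$, and the latter requires $e_{j}\pi=\bzero$.

(1) If $\pi$ has minimal length, the first direction of $f_{j}^{\max}\pi$ must be $\nu_{k-1}$. So $j=j(k)$, $e_{j}\pi=\bzero$, and $S_{j}\pi=f_{j}^{\max}\pi$ again has minimal length. Dually, for the other color $j'=j(k+1)$ we have $f_{j'}\pi=\bzero$, and $S_{j'}\pi$ has minimal length. By induction the same applies to every $S_{w}\pi$, so $\pi$ is extremal.

(2) We have $f_{j}\pi\ne\bzero$. If $\pi$ is extremal, then $e_{j}\pi=\bzero$. So $\nu_{k}(h_{j})>0$, and $l-k$ is even. The path $S_{j}\pi=f_{j}^{\max}\pi$ is also extremal, so by parity its first direction is $\nu_{k-1}$. Dually, $S_{j'}$ raises both $k$ and $l$ by $1$. The assertion follows, since $S_{1}$ and $S_{2}$ are involutions.
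\end{proof}

\begin{prop}\label{prop:ext}
In the notation of Lemma~\ref{lem:ext}\,{\rm(2)}, there is an admissible sequence $\bM$ such that $\pi_{k}=\pi(\bM,k)$ for all large $k$.
\end{prop}

\begin{proof}
Consider the {\it free sweep} of $\pi_{k}$, in which there is no marker and $y$ runs over $(0,\infty)$. Of two adjacent live walls, the one on the right is the faster. So all $2n$ walls are eventually deleted, and a sequence $\bM=(M_{1},\dots,M_{n})$ is recorded. Write $M_{u}=(x_{u},y_{u})$. Then $0<y_{1}\le\dots\le y_{n}$ and $x_{u}\le y_{u}$. Throughout, the speeds of the live walls lie between $\theta_{k+1}$ and $\theta_{k+2n}$, and (S3) never moves a wall to the right.

\begin{claim}
The sequence $\bM$ does not depend on $k$.
\end{claim}

For $N\in\BZ_{>0}$, prolong $\pi_{k}$ to $[-N,N+1]$ using its first and last directions. After translation and reparametrization, this is an LS path $\pi_{k}^{N}$ of shape $(2N+1)\lambda$. Its sweep is the translate by $N\lambda$ of the sweep of $\pi_{k}$, run until time $N+1$ with the marker starting at $-N$. For large $N$, therefore, $\Rec(\pi_{k}^{N})=(M_{1}+N\lambda,\dots,M_{n}+N\lambda)$.

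Let $j=j(k)$. Since $e_{j}\pi_{k}=\bzero$ and $H_{j}$ increases on the two added segments, \eqref{eq:ops} gives $f_{j}^{\max}\pi_{k}^{N}=\pi_{k-1}^{N}$. The claim follows from Proposition~\ref{prop:inv} for the shape $(2N+1)\lambda$.

\begin{claim}
The sequence $\bM$ is admissible.
\end{claim}

Every wall is born before time $1$ at an abscissa less than $1$, so $x_{u}<1$. If $y_{u}>1$, then $x_{u}\le1-\theta_{k+1}(y_{u}-1)$ for all $k$, which fails as $k\to\infty$. If $y_{u}=1$, then $M_{u}=\lambda$, contrary to $x_{u}<1$. Thus $y_{u}<1$.

Suppose that $u$ is minimal with $x_{u}\le X_{u-1}$. Add to the free sweep a marker that starts at $0$ and is moved by $R_{M_{1}},\dots,R_{M_{u-1}}$, but discards nothing. By the minimality of $u$, these maps move it to the left. Follow one of the walls deleted when $M_{u}$ is recorded, and consider its abscissa minus that of the marker. This difference is positive at birth and decreases at a rate of at most $\theta_{k+2n}$. Each application of (S3) either multiplies it by $\rho$ or increases it. Since $y_{u}<1$, we obtain
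\[
x_{u}-X_{u-1}\ge-\rho^{n}\theta_{k+2n}.
\]
Letting $k\to-\infty$ gives $x_{u}=X_{u-1}$.

Now $O=R_{M_{u-1}}\cdots R_{M_{1}}(0)$ lies in $P$ and has $x(O)=X_{u-1}$. Hence $O=M_{u}$. However, $y(R_{M}z)=(1-\rho^{-1})y(M)+\rho^{-1}y(z)$, and $0<y_{1}\le\dots\le y_{u}$. So $y(O)<y_{u}$ by induction. This contradiction proves the claim.

Finally, all live walls have abscissas in $[\min_{u}x_{u},1]$. So their lifetimes tend to $0$ uniformly as $k\to\infty$. For large $k$ they are shorter than the gaps between distinct values of $y_{u}$. A wall deleted at $M_{u}$ has then not been transported before time $y_{u}$, so it passed through $M_{u}$ at birth. Also, walls deleted at different points are born in the order of these points. Hence $p_{i}\sigma_{i}=b_{i}(M_{u})$ for $i\in\{k+2u-1,k+2u\}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank2}.}

Let $\bM$ be admissible with $n$ terms, and let $k$ be large. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:inv}, every path in the component of $\pi(\bM,k)$ has record $\bM$, and hence length at least $2n$. So $\pi(\bM,k)$ has minimal length, and it is extremal by Lemma~\ref{lem:ext}\,(1). By \eqref{eq:wi}, its weight is
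\[
\nu_{k+2n}-\sum_{i=k+1}^{k+2n}p_{i}\sigma_{i}\alpha_{j(i)}
=w_{k+2n}\lambda-\sum_{u=1}^{n}(w_{k+2u}-w_{k+2u-2})M_{u}.
\]
Since $w_{k+2u}=w_{k}c^{u}$, this proves (1).

Let $C$ be a connected component, and let $\bM$ be the common record of its elements. By Lemma~\ref{lem:ext}\,(1), $C$ contains an extremal path. By Proposition~\ref{prop:ext}, the $W$-orbit of any extremal path in $C$ contains $\pi(\bM',k)$ for some admissible $\bM'$ and all large $k$. Lemma~\ref{lem:normal} shows that $\bM'=\bM$. Hence all these orbits coincide, and $C$ is determined by $\bM$. Every admissible sequence is a record, again by Lemma~\ref{lem:normal}. This proves (2) and (3). \qed

\section{Connected components of $\BB(\lambda)$ in indefinite type.}\label{sec:indef}

\subsection{Main result.}

In this section $A$ is indecomposable and of indefinite type, of any rank. Put $Q_{+}^{\BR}=\sum_{j}\BR_{\ge0}\alpha_{j}$. By \cite[Theorem~4.3]{Kac}, no nonzero element of $Q_{+}^{\BR}$ is dominant, and there is $h=\sum_{j}n_{j}h_{j}$, with $n_{j}\in\BZ_{>0}$, such that $\alpha_{j}(h)<0$ for all $j$. We fix such an $h$, and an integer $C$ with $C\ge\sum_{j}n_{j}$ and $C\ge|\alpha_{j}(h)|$ for all $j$.

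Consider the following condition on $\lambda\in P$.

\begin{itemize}
\item[$(\ast)$] There are $\nu\in W\lambda$, $M,M'\in P$, and a rational number $0<\sigma<1$ such that $\nu=M+M'$, $M\notin-T$, $M'\notin T$, and $\sigma\nu-M$ is dominant.
\end{itemize}

\begin{thm}\label{thm:indef}
{\rm(1)} Assume that $\lambda$ satisfies $(\ast)$. For every $K>0$, there is a connected component of $\BB(\lambda)$ on which the square length of the weight has a maximum greater than $K$, attained at an extremal path. In particular, $\BB(\lambda)$ has infinitely many pairwise nonisomorphic connected components.

\noindent{\rm(2)} Let $\lambda\in P$ lie outside $T\cup-T$. Then $\lambda$ satisfies $(\ast)$, unless $W\lambda$ contains an element $\nu$ with $|\nu(h_{j})|\le8C^{2}$ for all $j\in I$. It also satisfies $(\ast)$ whenever $\lambda\in mP$ for some integer $m\ge2$.
\end{thm}

A weight is determined modulo $W$-invariant weights by its values on the $h_{j}$. So, modulo such weights, (2) leaves only finitely many $W$-orbits.

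\begin{rem}
In rank $2$, for $\lambda\notin T\cup-T$, condition $(\ast)$ holds if and only if $\BB(\lambda)$ is disconnected. Indeed, if it is disconnected, Theorem~\ref{thm:rank2} gives $M\in P$ with $0<x(M)\le y(M)<1$. By \eqref{eq:wi} and \eqref{eq:theta}, $(\ast)$ then holds with $\nu=\lambda$ and $\sigma=b_{0}(M)/p_{0}$. Exceptional orbits do occur, by \cite{Y}.
\end{rem}

\subsection{Some preliminary lemmas.}

For $\mu\in P$, let $\CU(\mu)\subset W\mu\cap(\mu+Q_{+})$ be the set of all $U_{j_{1}}\cdots U_{j_{n}}\mu$, $n\ge0$. Let $\Omega(\mu)\subset V_{\BR}$ be the set of all limits $\lim\epsilon_{n}\mu_{n}$ with $\mu_{n}\in\CU(\mu)$ and $0<\epsilon_{n}\to0$. This is an analogue for weights of the set of limit roots in \cite{HLR}. We write $\hgt$ for the sum of the coefficients of the simple roots.

\begin{lem}\label{lem:omega}
Let $\mu\in P\setminus T$.

\noindent{\rm(1)} The set $\Omega(\mu)$ contains a nonzero element, and is stable under every $U_{j}$.

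\noindent{\rm(2)} Every $z\in\Omega(\mu)$ satisfies $(z,z)=0$ and $Wz\subset Q_{+}^{\BR}$.

\noindent{\rm(3)} For each $j\in I$ there is $z\in\Omega(\mu)$ with $z(h_{j})<0$.
\end{lem}

\begin{proof}
(1) No element of $\CU(\mu)$ is dominant. So there are $\mu_{n}\in\CU(\mu)$ with $\hgt(\mu_{n}-\mu)\to\infty$. Take $\epsilon_{n}=1/\hgt(\mu_{n}-\mu)$ and pass to a convergent subsequence; the limit has height $1$. Stability holds because $U_{j}$ is continuous and commutes with positive scalars.

(2) The first assertion holds because $(\mu_{n},\mu_{n})$ is constant. Let $w=r_{j_{1}}\cdots r_{j_{l}}$. Since $\mu\ge\mu_{n}$, repeated use of \eqref{eq:mono} gives $D_{j_{1}}\cdots D_{j_{l}}\mu\ge w\mu_{n}$. So $w\mu_{n}\in D_{j_{1}}\cdots D_{j_{l}}\mu+Q_{+}$. Multiply by $\epsilon_{n}$ and take the limit.

(3) Start from a nonzero $z\in\Omega(\mu)$, and apply the $U_{j}$, $j\in I$, in a fixed cyclic order. The coefficients of the simple roots weakly increase. If they all stayed bounded, the sequence would converge to a nonzero element of $Q_{+}^{\BR}$ fixed by every $U_{j}$. That element would be dominant, which is impossible. So the set $J$ of indices with unbounded coefficient is nonempty.

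If $J\ne I$, choose $j\notin J$ adjacent to $J$ in the Dynkin diagram. The values of the sequence on $h_{j}$ tend to $-\infty$. So $U_{j}$ adds unbounded multiples of $\alpha_{j}$, contrary to $j\notin J$. Hence $J=I$, and every $U_{j}$ acts nontrivially at some stage.
\end{proof}

\begin{lem}\label{lem:unbounded}
If $\mu_{0},\mu_{0}'\in P\setminus T$, then $(\mu,\mu')$ is unbounded below for $\mu\in\CU(\mu_{0})$ and $\mu'\in\CU(\mu_{0}')$.
\end{lem}

\begin{proof}
It suffices to find $z\in\Omega(\mu_{0})$ and $z'\in\Omega(\mu_{0}')$ with $(z,z')<0$.

We first show that $(z,z')\le0$ always holds, by the minimal height argument familiar for imaginary roots \cite[Section~5.2]{Kac}. Put $\zeta=z+z'$, so that $W\zeta\subset Q_{+}^{\BR}$, and let $a=\inf_{w}\hgt(w\zeta)$. Given $\epsilon>0$, choose $w$ with $\hgt(w\zeta)<a+\epsilon$. Since $\hgt(r_{j}w\zeta)\ge a$, we have $(w\zeta)(h_{j})<\epsilon$ for all $j$. Hence
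\[
2(z,z')=(w\zeta,w\zeta)\le\epsilon(a+\epsilon)\max_{j}d_{j},
\]
and we let $\epsilon\to0$.

Now take $z\ne0$, and suppose that it is orthogonal to all of $\Omega(\mu_{0}')$. For each $j$, Lemma~\ref{lem:omega} provides $z'\in\Omega(\mu_{0}')$ such that $U_{j}z'-z'$ is a nonzero multiple of $\alpha_{j}$, and $U_{j}z'\in\Omega(\mu_{0}')$. So $z(h_{j})=0$ for all $j$. This is impossible for a nonzero element of $Q_{+}^{\BR}$.
\end{proof}

\begin{lem}\label{lem:paths}
Let $\nu,M,M',\sigma$ be as in $(\ast)$, and let $\mu\in\CU(-M)$, $\mu'\in\CU(M')$. There is a path in $\BB(\lambda)$ of weight $\mu'-\mu$ on whose connected component the square length of the weight is bounded above.
\end{lem}

\begin{proof}
The weight $-\mu$ is obtained from $M$ by operators $D_{j}$, and $\mu'$ from $M'$ by operators $U_{j}$. So $\pi_{-\mu}=Y\pi_{M}$ and $\pi_{\mu'}=Z\pi_{M'}$ for monomials $Y$ in the $f_{j}$ and $Z$ in the $e_{j}$.

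Put $\xi=\sigma\nu-M$. Choose $\Lambda\in P$ such that $\Lambda-\xi$, $\Lambda+M$ and $\Lambda-M'$ are dominant. For $s\in[0,1]$, the element $\xi_{s}=\xi+s(\Lambda-\xi)$ is dominant. By Lemma~\ref{lem:raise}, we can therefore define
\[
\pi^{s}=\bigl(Y\pi_{M+\xi_{s}}\bigr)\ast\bigl(Z\pi_{M'-\xi_{s}}\bigr),
\]
with the factors parametrized on $[0,\sigma]$ and $[\sigma,1]$. This is a Lipschitz family of paths of weight $\mu'-\mu$.

The path $\pi_{M+\xi_{s}}\ast\pi_{M'-\xi_{s}}$ has weight $\nu\in P$, and its two directions are
\[
\nu+\frac{s}{\sigma}(\Lambda-\xi),\qquad \nu-\frac{s}{1-\sigma}(\Lambda-\xi).
\]
So it is linked by one bend, and $\pi^{s}$ is linked by Lemma~\ref{lem:stable}\,(3) and (4). For $s=0$ we start from the straight line $\pi_{\nu}$, which needs no bend. Hence $\pi^{0}$ has directions in $W\lambda$ and is linked without bends. By Remark~\ref{rem:LS}, $\pi^{0}\in\BB(\lambda)$.

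By Lemma~\ref{lem:deform}, $\pi^{0}$ is equivalent to $\pi^{1}\in\BB(M+\Lambda)\ast\BB(M'-\Lambda)$. The required bound now follows from Theorem~\ref{thm:kas}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indef}.}

The weight in Lemma~\ref{lem:paths} has square length $(M,M)+(M',M')-2(\mu,\mu')$. By Lemma~\ref{lem:unbounded}, we can make it greater than $K$. On the component of the corresponding path, the square length is bounded above and takes values in a discrete set. So it has a maximum. The square length is $W$-invariant and strictly convex along $j$-strings, so a path attaining the maximum is extremal. This proves (1).

We turn to (2). If $\lambda\in mP$ with $m\ge2$, take $\nu=\lambda$, $M=\lambda/m$ and $\sigma=1/m$.

In general, choose $\nu\in W\lambda$ for which the integer $|\nu(h)|$ is minimal. The substitution $(\nu,M,M',\sigma)\mapsto(-\nu,-M',-M,1-\sigma)$ shows that $(\ast)$ holds for $\lambda$ if and only if it holds for $-\lambda$. So we may assume $v:=\nu(h)\ge0$. Put
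\[
N_{+}=\max_{j}\nu(h_{j})=\nu(h_{j_{+}}),\qquad
N_{-}=-\min_{j}\nu(h_{j})=-\nu(h_{j_{-}}).
\]
Both numbers are positive, as $\nu\notin T\cup-T$.

The number $v'=\nu(r_{j_{-}}h)=v+N_{-}\alpha_{j_{-}}(h)$ satisfies $N_{-}\le v-v'\le CN_{-}$. By minimality, $v'\le-v$. Hence $2v\le CN_{-}$ and $2v'\le-N_{-}$. We thus have
\begin{equation}\label{eq:far}
\nu(r_{j_{-}}h)\le-N_{-}/2,\qquad \nu(r_{j_{+}}h)=v-N_{+}\alpha_{j_{+}}(h)\ge N_{+}.
\end{equation}
From $v=\sum_{j}n_{j}\nu(h_{j})$ we get $N_{+}-CN_{-}\le v\le CN_{+}-N_{-}$. Therefore $N_{+}\le2CN_{-}$ and $N_{-}\le CN_{+}$.

Assume that $|\nu(h_{j})|>8C^{2}$ for some $j$. Then both $N_{+}$ and $N_{-}$ exceed $4C$. Set
\[
M=\sum_{j}\lfloor\nu(h_{j})/2\rfloor\Lambda_{j},\qquad M'=\nu-M,\qquad \xi=\nu/2-M .
\]
Each $\xi(h_{j})$ is $0$ or $1/2$. So $\xi$ is dominant, and $0\le\xi(r_{j}h)\le C$ for all $j$. By \eqref{eq:far},
\[
M'(r_{j_{-}}h)\le-N_{-}/4+C<0,\qquad M(r_{j_{+}}h)\ge N_{+}/2-C>0 .
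\]
Since $\alpha_{j}(h)<0$ for all $j$, we have $Wh\subset h+\sum_{j}\BZ_{\ge0}h_{j}$. So every element of $T$ is nonnegative on $Wh$. It follows that $M'\notin T$ and $M\notin-T$, and $(\ast)$ holds with $\sigma=1/2$. \qed

\end{document}
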